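\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{\operatorname{Spin}^c}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\bCF}{\mathbf{CF}}
\newcommand{\bHF}{\mathbf{HF}}
\newcommand{\tCF}{\underline{\mathit{CF}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
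\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Heegaard Floer homology and genus one mutation]{Heegaard Floer homology and genus one mutation: symmetry and signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanselman, Rasmussen, and Watson proved that $\HFhat$ with $\Z/2\Z$ coefficients is unchanged by mutation along a separating torus. We determine the coefficient fields for which the same is true of the modules $\HF^\pm$. In characteristic two they are preserved, together with their spin$^c$ decompositions and absolute gradings. In every other characteristic, and over the integers, invariance fails: a single pair of mutants is distinguished over all such fields. The counterexample comes from a formula that reads off torsion of large order in $\HF^-$ from a weighted triple cup product.
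\end{abstract}

\maketitle

The bordered Floer invariant of a three-manifold with torus boundary can be represented by immersed curves in a punctured torus. Hanselman, Rasmussen, and Watson showed that these curves are preserved by the elliptic involution \cite{HRW}. For closed manifolds, this symmetry concerns the following operation.

\begin{definition}
Let $Y=M_0\cup M_1$ be a closed, connected, oriented three-manifold, split along a torus. The \emph{mutant} $Y'$ is obtained by composing the gluing map with the elliptic involution, the mapping class that acts by $-1$ on the first homology of the torus.
\end{definition}

\begin{theorem}[{\cite[Section 3]{HRW}}]\label{thm:HRW}
With coefficients in $\F=\Z/2\Z$, we have $\HFhat(Y)\cong\HFhat(Y')$.
\end{theorem}

One would like the same statement for the full theory, with its $U$-action, and with arbitrary coefficients. We show that the first extension holds and that the second does not. Boldface denotes completion with respect to $U$.

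\begin{theorem}\label{thm:main}
For a field $k$, the following are equivalent.
\begin{itemize}
\item[(i)] The characteristic of $k$ is two.
\item[(ii)] For every pair of mutants there is a bijection $\spin\mapsto\spin'$ of spin$^c$ structures such that $\HF^+(Y,\spin;k)\cong\HF^+(Y',\spin';k)$ as $k[U]$-modules.
\item[(iii)] The statement in {\rm(ii)} holds with $\bHF^-$ in place of $\HF^+$.
\end{itemize}
Statements {\rm(ii)} and {\rm(iii)} are false with integer coefficients.
\end{theorem}

For comparison, Ruberman proved a mod 2 mutation invariance theorem for instanton Floer homology \cite{Ruberman}, and Clarkson showed that $\HFhat$ detects mutation along surfaces of higher genus \cite{Clarkson}. For Conway mutation of knots, the invariance of reduced Khovanov homology does extend from $\F$ to $\Q$ \cite{KWZ}.

\subsection*{Summary by example: two ways to form a connected sum}
Choose an oriented link in $S^3$ with seven components $\theta,x_1,x_2,x_3,y_1,y_2,y_3$ and vanishing pairwise linking numbers, whose triple linking numbers are the coefficients of the three-form
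\[
\bx+\by+\theta\omega,\qquad\text{where}\quad \bx=x_1x_2x_3,\quad \by=y_1y_2y_3,\quad \omega=x_1y_1+x_2y_2+x_3y_3 .
\]
Such a link is made by banding five copies of the Borromean rings to an unlink. Take a second copy, labelled with primes. Let $L^+$ be the connected sum of the two links along $\theta$ and $\theta'$, and let $L^-$ be the same sum with $\theta'$ reversed. In both cases the new component is again called $\theta$. Assign weights to the thirteen components as follows:
\[
\begin{array}{c|ccccc}
\text{component}&\theta&x_i&y_i&x_i'&y_i'\\ \hline
\text{weight}&30&40&41&43&44
\end{array}
\]
Tie the torus knot $T_{2,4nm+1}$ into each component of weight $m$, and let $Y_n^\pm$ be the result of zero surgery on all components. These two manifolds are mutants, and their cohomology rings are isomorphic. Each has first homology $\Z^{13}$, and hence a unique torsion spin$^c$ structure $\spin_0$.

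\begin{theorem}\label{thm:example}
Let $n$ be sufficiently large, and let $k$ be any field of characteristic other than two. Then $\HF^-(Y_n^-,\spin_0;k)$ has exactly $18$ more summands $k[U]/U^\ell$ with $137.5\,n<\ell\le138.5\,n$ than $\HF^-(Y_n^+,\spin_0;k)$ does.
\end{theorem}

\subsection*{Section \ref{sec:sym}: Symmetry in characteristic two}
We first prove the positive half of Theorem \ref{thm:main}, in a refined form that contains Theorem \ref{thm:HRW}.

\begin{theorem}\label{thm:two}
For every pair of mutants there is a bijection $\spin\mapsto\spin'$ from $\spinc(Y)$ to $\spinc(Y')$, with $\spin'|_{M_0}=\spin|_{M_0}$ and $\spin'|_{M_1}=\overline{\spin|_{M_1}}$, such that
\[
\bCF^-(Y,\spin;\F)\simeq\bCF^-(Y',\spin';\F)
\]
over $\F[[U]]$. The bijection matches torsion spin$^c$ structures, and for these the equivalence preserves the absolute $\Q$-grading. In particular, mutant rational homology spheres have the same correction terms over $\F$.
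\end{theorem}

As in \cite{HRW}, the symmetry comes from spin$^c$ conjugation. In place of immersed curves we use the description of torus gluing as surgery on a connected sum of knots, on which Zemke's bordered theory is built \cite{Zbordered,Zgeneral}. The ingredients are largely his, and Theorem \ref{thm:two} should be regarded as an application of that work.

\subsection*{Section \ref{sec:cup}: Cup products and torsion of large order}
The triple cup product controls $\HF^\infty$; see Mark \cite{Mark}, Kronheimer--Mrowka \cite{KM}, Lidman \cite{Lidman}, and Lin--Miller Eismeier \cite{LME}. It is also well known that tying a torus knot into a zero surgery curve moves the two resulting towers apart (compare \cite{OSabs}). We combine these two effects.

Let $L_1\cup\dots\cup L_b\subset S^3$ be a link with vanishing pairwise linking numbers, and fix positive integers
\[
m_1\le\dots\le m_b<3m_1 .
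\]
Write $m_I=\sum_{i\in I}m_i$. Let $Y_n$ be the zero surgery on the link obtained by tying $T_{2,4nm_i+1}$ into $L_i$ for each $i$. In the basis $e_1,\dots,e_b$ of meridians, the triple cup product of $Y_n$ is a form
\[
\Omega=\sum_{|I|=3}\Omega_I\,e_I\in\Lambda^3H_1(Y_n).
\]
Up to one overall sign, its coefficients are the triple linking numbers \cite{Turaev,CGO}, so they do not depend on $n$. Introduce a variable $\rho$ and set $\Omega_\rho=\sum\Omega_I\,\rho^{m_I}e_I$.

\begin{theorem}\label{thm:torsion}
The following holds for all sufficiently large $n$, every field $k$, and every integer $0<r<5m_1$. The number of summands $k[U]/U^\ell$ of $\HF^-(Y_n,\spin_0;k)$ with $(r-\frac12)n<\ell\le(r+\frac12)n$ equals the multiplicity of $\rho^r$ among the elementary divisors of multiplication by $\Omega_\rho$ on $\Lambda^*(k[[\rho]]^b)$.
\end{theorem}

\subsection*{Section \ref{sec:example}: The mutants}
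Mutation changes the sign of part of the cup product. We compute enough elementary divisors by hand to see this sign, which proves Theorem \ref{thm:example} and completes the proof of Theorem \ref{thm:main}. Outside characteristic two we do not settle the invariance of $\HFhat$, or the case of rational homology spheres; see Question \ref{q}.

\section{Symmetries of the surgery complex}\label{sec:sym}

Throughout this section the coefficients are $\F$.

\subsection{The surgery formula}
Let $K$ be an oriented, rationally null-homologous knot in a closed three-manifold $N$, with basepoints $w$ and $z$, exterior $E_K$, and meridian $\mu$. Write $\sC(K)$ for the knot Floer complex over $\F[W,Z]$, in which a disk is weighted by $W^{n_w}Z^{n_z}$, and put $U=WZ$. This complex is graded by relative spin$^c$ structures $\xi$, which form an affine space over $H_1(E_K)$. The variables $W$ and $Z$ shift $\xi$ by $-\mu$ and $\mu$.

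Let $A_\xi$, $B_\xi$, and $B'_\xi$ be the $U$-adic completions of the degree $\xi$ parts of $\sC(K)$, $Z^{-1}\sC(K)$, and $W^{-1}\sC(K)$. Setting $Z=1$ or $W=1$ gives identifications
\[
B_\xi=\bCF^-(N,w,\ft(\xi)),\qquad B'_\xi=\bCF^-(N,z,\ft(\xi+\lambda)),
\]
where $\ft(\xi)\in\spinc(N)$ underlies $\xi$ and $\lambda$ is any longitude. When $\ft(\xi)$ is torsion there are absolute gradings $\gr_w$ and $\gr_z$. The Alexander grading $\frac12(\gr_w-\gr_z)$ then takes a constant value $a(\xi)$ on $A_\xi$.

Moving the basepoint along a path $\delta$ from $z$ to $w$ gives a homotopy equivalence
\[
\delta_*\colon\bCF^-(N,z)\to\bCF^-(N,w).
\]
By \cite[Theorem D]{Zgraph}, a loop $\gamma$ acts up to homotopy as $1+\Phi_wA_\gamma$, where $A_\gamma$ is the homology action and $\Phi_w$ is the formal $U$-derivative of the differential. If $\gamma$ is torsion in $H_1(N)$, then $A_\gamma\simeq0$. Consequently:
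\begin{equation}\label{eq:paths}
\text{paths that differ by a torsion class in $H_1(N)$ induce homotopic maps.}
\end{equation}
In particular, the two arcs of $K$ induce the same map $\phi_K$ up to homotopy. This is the \emph{flip map}.

Let $v\colon A_\xi\to B_\xi$ be the inclusion, and let $h\colon A_\xi\to B_{\xi+\lambda}$ be the inclusion into $B'_\xi$ followed by $\phi_K$. The next result is due to Ozsv\'ath and Szab\'o \cite{OSint,OSrat}. For arbitrary $N$ and $\lambda$, and for the gradings, see \cite{HL} and \cite{Zgeneral}.

\begin{theorem}\label{thm:cone}
There is a homotopy equivalence
\[
\bCF^-(N_\lambda(K))\simeq\Cone\Big(v+h\colon\prod_\xi A_\xi\to\prod_\xi B_\xi\Big).
\]
Spin$^c$ structures on $N_\lambda(K)$ correspond to orbits $\xi+\Z\lambda$, and agree with $\ft(\xi)$ on $E_K$. Such a structure is torsion exactly when $\ft(\xi)$ is torsion and, if the rational self-linking number of $\lambda$ is zero, $a(\xi)=0$. In that case the absolute grading on each of $A_\xi$ and $B_\xi$ is $\gr_w$ plus a constant determined by $a(\xi)$ and the self-linking number.
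\end{theorem}

\subsection{Conjugation}
Write $K^r$ for $K$ with its orientation reversed. Its meridian and longitude are $-\mu$ and $-\lambda$.

\begin{lemma}\label{lem:reverse}
There is an $\F[W,Z]$-linear isomorphism $\eta\colon\sC(K)\to\sC(K^r)$ that preserves $\gr_w$ and $\gr_z$ and satisfies $\eta\,\phi_K\simeq\phi_{K^r}\,\eta$. It covers a bijection $\xi\mapsto\bar\xi$ such that $\ft(\bar\xi)=\overline{\ft(\xi)}$ and $\overline{\xi+x}=\bar\xi-x$ for $x\in H_1(E_K)$.
\end{lemma}

\begin{proof}
If $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ is a Heegaard diagram for $K$, then $(-\Sigma,\boldsymbol\beta,\boldsymbol\alpha,w,z)$ is a diagram for $K^r$. The two diagrams have the same generators and the same holomorphic disks, which defines $\eta$. This is the usual conjugation map for each basepoint separately \cite{OSprop,OSknot}. It therefore has the stated effect on gradings and spin$^c$ structures.

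The map $\eta$ exchanges $\boldsymbol\alpha$-moves with $\boldsymbol\beta$-moves, and it commutes with pushing a diagram forward by a diffeomorphism. Hence it commutes up to homotopy with $\delta_*$ for every path $\delta$. By \eqref{eq:paths}, one arc of $K$ computes both $\phi_K$ and $\phi_{K^r}$.
\end{proof}

\subsection{Connected sums}
The next lemma is a form of Zemke's connected sum formula \cite{Zbordered}. We derive it from link cobordisms, which makes the gradings visible.

\begin{lemma}\label{lem:sum}
Let $K_i\subset N_i$ be rationally null-homologous for $i=0,1$. There is a homotopy equivalence
\[
G\colon\sC(K_0)\otimes_{\F[W,Z]}\sC(K_1)\to\sC(K_0\#K_1)
\]
that takes degree $(\xi_0,\xi_1)$ to degree $\xi_0\#\xi_1$, preserves $\gr_w$ and $\gr_z$ up to a universal shift, and satisfies
\[
G|_{Z=1}\circ(\phi_{K_0}\otimes\phi_{K_1})\simeq\phi_{K_0\#K_1}\circ G|_{W=1}.
\]
\end{lemma}

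\begin{proof}
Let $X$ be the one-handle cobordism from $N_0\sqcup N_1$ to $N_0\#N_1$. It contains a pair of pants $P$ from $K_0\sqcup K_1$ to $K_0\#K_1$. Three seams divide $P$ into two hexagons, one containing the $w$ basepoints and the other the $z$ basepoints. Let $G$ be the map of this decorated cobordism. It is a homotopy equivalence realizing the K\"unneth formula \cite[Section 5]{Zsum}; the argument there does not use the homology classes of the knots. The maps from which $G$ is composed are homogeneous, and $G$ has the same effect on gradings as the K\"unneth map of \cite{OSknot,OSrat}.

Let $\Gamma_w$ and $\Gamma_z$ be the tripods joining the basepoints in the two hexagons. The orientation of $P$ induces opposite cyclic orders on their legs. By \cite[Theorem C]{Zlink} and the relation following it, the two reductions of $G$ are graph cobordism maps:
\[
G|_{Z=1}\simeq F^B_{X,\Gamma_w},\qquad G|_{W=1}\simeq F^A_{X,\Gamma_z}\simeq F^B_{X,\overline\Gamma_z}.
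\]
Here the bar reverses the cyclic order. Thus $\Gamma_w$ and $\overline\Gamma_z$ have the same cyclic order.

Slide $\overline\Gamma_z$ across the seam that joins $K_0$ to $K_1$, moving its two incoming ends along arcs of $K_0$ and $K_1$. The result agrees with $\Gamma_w$ except in the outgoing leg, where the discrepancy is a path $\delta\subset P$ from $z$ to $w$. Since $\pi_1(N_0\#N_1)\to\pi_1(X)$ is an isomorphism, $\delta$ can be pushed into $N_0\#N_1$. Homotopic graphs in a four-manifold are isotopic, so diffeomorphism invariance gives
\[
F^B_{X,\Gamma_w}\circ(\phi_{K_0}\otimes\phi_{K_1})\simeq\delta_*\circ F^B_{X,\overline\Gamma_z}.
\]
Finally, $\delta$ differs from an arc of $K_0\#K_1$ by a class coming from $H_1(P)$. This group is generated by $K_0$ and $K_1$, so the class is torsion in $H_1(N_0\#N_1)$. By \eqref{eq:paths}, $\delta_*\simeq\phi_{K_0\#K_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
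Choose a slope on the torus that is not the rational longitude of either side. Let $N_i$ be the filling of $M_i$ along this slope. Its core $K_i$ is rationally null-homologous. Choose orientations and longitudes so that the gluing identifies $\mu_0$ with $\mu_1$ and $\lambda_0$ with $-\lambda_1$. Then $Y$ is surgery on $K_0\#K_1$ with framing $\lambda_0+\lambda_1$ \cite[Appendix A]{Zbordered}. For the same reason, $Y'$ is surgery on $K_0\#K_1^r$ with framing $\lambda_0-\lambda_1$, which has the same self-linking number.

Combining $1\otimes\eta$ with the equivalences of Lemma \ref{lem:sum} gives a homotopy equivalence
\[
\sC(K_0\#K_1)\simeq\sC(K_0\#K_1^r).
\]
It preserves $\gr_w$ and $\gr_z$, and commutes with the flip maps up to homotopy. It covers the bijection $\xi_0\#\xi_1\mapsto\xi_0\#\bar\xi_1$, which carries translation by $\lambda_0+\lambda_1$ to translation by $\lambda_0-\lambda_1$. It therefore induces an equivalence between the two cones in Theorem \ref{thm:cone}, orbit by orbit. The remaining assertions follow from that theorem.
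\end{proof}

\section{Cup products and torsion of large order}\label{sec:cup}

\subsection{Background and notation}
In this section we work over $\Z$. Every closed three-manifold $Y$ has torsion-free first homology, and we only use its torsion spin$^c$ structure. The totally twisted complex $\tCF^-(Y)$ is a finitely generated, free, relatively graded complex over $\Z[H^1(Y)][U]$. We use the standard orientation system, for which
\begin{equation}\label{eq:standard}
H_*(\tCF^\infty(Y))\cong\Z[U^{\pm1}],\quad\text{with $H^1(Y)$ acting trivially}
\end{equation}
\cite[Theorem 10.12]{OSprop}. Nothing below is affected by the substitution $U\mapsto-U$.

For a null-homologous knot $K\subset N$, let $\sC(K)$ now denote the twisted knot complex over $\Z[H^1(N)][W,Z]$. Let $A$, $B$, and $B'$ be the parts of $\sC(K)$, $Z^{-1}\sC(K)$, and $W^{-1}\sC(K)$ in Alexander grading zero, so that $B\simeq\tCF^-(N)$. Identify $H^1(N)$ with the classes on the zero surgery $N_0(K)$ that vanish on the meridian. Let $t$ be any class taking the value $1$ on the meridian.

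\begin{theorem}\label{thm:zero}
There is a degree zero homotopy equivalence $\phi\colon B'\to B$ over $\Z[H^1(N)][U]$ such that
\[
\tCF^-(N_0(K))\simeq\Cone\big(1-t\phi\colon A[t^{\pm1}]\to B[t^{\pm1}]\big)
\]
as relatively graded complexes. Here the inclusions of $A$ into $B$ and $B'$ are suppressed.
\end{theorem}

This is the zero surgery formula of Ozsv\'ath and Szab\'o \cite[Section 4.8]{OSint}, in the twisted form over $\Z$ due to Jabuka and Mark \cite[Section 9]{JM}. A detailed totally twisted account, written mod 2, is in \cite[Section 2]{LR}. These sources work with the plus flavor and identify the two complexes after truncating at an arbitrary power $U^\delta$. For finitely generated free graded complexes, one large $\delta$ gives the statement above. We will need no further information about $\phi$.

We also use three standard facts, the first two with twisted coefficients (compare \cite{Fink}).
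\begin{itemize}
\item If $K$ bounds a surface of genus $\gamma>0$, then $\sC(K)$ is homotopy equivalent to a free complex whose generators have Alexander gradings in $[-\gamma,\gamma]$. This follows from the adjunction inequality \cite[Theorem 5.1]{OSknot} by cancelling the acyclic part of $\sC(K)/(W,Z)$.
\item For $J\subset S^3$, we have $\sC(K\#J)\simeq\sC(K)\otimes_{\Z[W,Z]}\sC(J)$ \cite[Theorem 7.1]{OSknot}.
\item The complex $\sC(T_{2,2g+1})$ is a staircase with steps of length one \cite{OSlens}. Equivalently, it is a free resolution of the ideal $(W,Z)^g$.
\end{itemize}

\subsection{Koszul models}
We need to compare complexes up to errors that are independent of $n$. Let $R$ be a ring. A \emph{lattice} in a finitely generated free graded complex over $R[U^{\pm1}]$ is the $R[U]$-span of a homogeneous basis. The \emph{size} of an $R[U^{\pm1}]$-linear map $g$ between two such complexes, with lattices $C$ and $C'$, is the least integer $c$ such that $U^cg(C)\subset C'$. A sequence of maps is \emph{bounded} if their sizes are bounded above.

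Sequences $(C_n)$ of lattices with bounded differentials, together with bounded maps, form a dg category. Write $C_n\sim C'_n$ for homotopy equivalence in this category, allowing a shift of each grading. As in any dg category, the cone of a chain map is unchanged up to $\sim$ if the map is composed with equivalences or altered by a bounded homotopy.

Put $R_j=\Z[t_1^{\pm1},\dots,t_j^{\pm1}]$. Let $\Lambda_j$ be the exterior algebra over $\Z[U^{\pm1}]$ on generators $e_1,\dots,e_j$ of degree $-1$. A \emph{twisting element} is an element of the form
\[
\sigma=\sum_{|I|\ge3\text{ odd}}\sigma_I\,U^{-(|I|-1)/2}e_I\in\Lambda_j,\qquad\sigma_I\in\Z .
\]
Let $\sK(\sigma)$ be $R_j\otimes\Lambda_j$, with differential $D$ given by left multiplication by $\sum(t_i-1)e_i+\sigma$. Filtering by exterior degree shows that its homology is $\Z[U^{\pm1}]$, generated by $e_1\cdots e_j$. Let $\sK_n(\sigma)$ be the lattice spanned by the elements $U^{-nm_I}e_I$. It is a subcomplex.

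\begin{lemma}\label{lem:rigid}
Let $g$ be a degree zero chain map from $\sK(\sigma)$ to itself, of size at most $c$ with respect to $\sK_n(\sigma)$. Then $g=u+D\Theta+\Theta D$, where $u$ is multiplication by a degree zero element of $\Lambda_j$, and $\Theta$ has size at most $c+nm_j$.
\end{lemma}

\begin{proof}
Let $\iota_i$ be the contraction dual to $e_i$. The operators $e_J\iota_I$ form a basis of the endomorphism ring over $R_j[U^{\pm1}]$. The size of $e_J\iota_I$ is $nm_I-nm_J$, and the size of a linear combination is the largest size of its terms. Call $|J|-|I|$ the \emph{level} of $e_J\iota_I$.

Write the graded commutator with $D$ as $d_1+d'$, where $d'$ is the commutator with $\sigma$. Then $d'$ raises level by at least three, and lowers size by at least $3nm_1-1\ge nm_j$.

The derivation $d_1$ raises level by one, kills each $e_i$, and sends $\iota_i$ to $t_i-1$. It is thus the differential of $\Lambda_j$ tensored with the Koszul resolution of $\Z$ over $R_j$. Let $\epsilon$ set every $t_i=1$ and every $\iota_i=0$. In one variable, the Koszul resolution is contracted by $p(t)\mapsto\iota\,(p(t)-p(1))/(t-1)$. The tensor product of these contractions is a $\Z[U^{\pm1}]$-linear operator $s$ with $d_1s+sd_1=1-\epsilon$. It introduces one factor $\iota_i$ in each term. So $s$ lowers level by one and raises size by at most $nm_j$.

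Let $g_0$ be the part of $g$ of lowest level. Then $d_1g_0=0$, so $g_0=\epsilon g_0+d_1sg_0$. The element $\epsilon g_0\in\Lambda_j$ is even, and hence is a chain map. Therefore
\[
g-\epsilon g_0-[D,sg_0]=g-g_0-d'sg_0
\]
is a chain map of size at most $c$, all of whose terms have higher level than $g_0$. Repeat this step. There are finitely many levels, and each contribution $sg_0$ to $\Theta$ has size at most $c+nm_j$.
\end{proof}

In the next statement, $t_1,t_2,\dots$ is the basis of $H^1$ dual to the meridians of the surgery link.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{itemize}
\item[(a)] Let $Y^j$ be zero surgery on the first $j$ components of a link with vanishing pairwise linking numbers in a homology sphere. There are twisting elements $\sigma^j$ with $\tCF^\infty(Y^j)\simeq\sK(\sigma^j)$, such that setting $e_j=0$ in $\sigma^j$ gives $\sigma^{j-1}$.
\item[(b)] For the manifolds $Y_n$ of Theorem \ref{thm:torsion}, there are twisting elements $\sigma_n$ with $\tCF^-(Y_n)\sim\sK_n(\sigma_n)$.
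\end{itemize}
\end{proposition}

\begin{proof}
We prove (b) by performing the surgeries one at a time, starting from $S^3$. Let $N$ be the result of the first $j-1$ surgeries, with their torus knots. Suppose that $\tCF^-(N)\sim\sK_n(\sigma)$. Both $N$ and $\sigma$ depend on $n$.

Put $K=L_j\subset N$, $m=nm_j$, and $J=T_{2,4m+1}$. Since the linking numbers vanish, $L_j$ bounds a surface disjoint from the other components. So $K$ bounds a surface in $N$ whose genus $\gamma$ is independent of $n$. Choose a model for $\sC(K)$ generated in Alexander gradings $[-\gamma,\gamma]$.

By the K\"unneth formula, $\sC(K\#J)$ is quasi-isomorphic to $(W,Z)^{2m}\sC(K)$. In Theorem \ref{thm:zero} for $K\#J$, we may therefore take $B$ and $B'$ to be those of $K$, and $A$ to be the part of $(W,Z)^{2m}\sC(K)$ in Alexander grading zero. All three are lattices in the single complex $U^{-1}B$. A generator $y$ of Alexander grading $a$ contributes the basis elements
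\[
Z^{-a}y\in B,\qquad U^aZ^{-a}y\in B',\qquad U^pZ^{-a}y\in A,
\]
where $p=\max(0,\,a,\,m+\lceil a/2\rceil)$. Since $|a|\le\gamma$ and $|p-m|\le\gamma$, the identity map gives equivalences $B'\sim B$ and $A\sim U^mB$. In particular, $\phi$ is bounded as a self-map of $B$.

Transport $\phi$ to a bounded quasi-isomorphism $g$ from $\sK_n(\sigma)$ to itself. We obtain
\[
\tCF^-(N_0(K\#J))\sim\Cone\big(1-t_jg\colon U^m\sK_n(\sigma)[t_j^{\pm1}]\to\sK_n(\sigma)[t_j^{\pm1}]\big).
\]
By Lemma \ref{lem:rigid}, $g$ is homotopic to multiplication by some $u\in\Lambda_{j-1}$, through a homotopy of size at most $c+nm_{j-1}$, with $c$ independent of $n$. Because $m\ge nm_{j-1}$, this homotopy is bounded as a map out of $U^m\sK_n(\sigma)$. So we may replace $g$ by $u$. (For $j=1$, the map $g$ is already a scalar.)

On the homology of $\sK(\sigma)$, the element $u$ acts by its constant term, which must therefore be $\pm1$. After inverting $U$, the variable $t_j$ acts on the homology of the cone by this same sign. By \eqref{eq:standard}, the sign is $+1$. Multiplication by $u^{-1}$ is an automorphism of the lattice, so we may replace $1-t_ju$ by
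\[
t_j-u^{-1}=(t_j-1)+(1-u^{-1}).
\]
After multiplication by $U^{-m}$, the cone of this map is exactly $\sK_n\big(\sigma+e_j(1-u^{-1})\big)$. This completes the induction.

For (a), start from the homology sphere, tie in no knots, and invert $U$. The same argument applies with all sizes ignored.
\end{proof}

\subsection{The cubic term}
The signs of the individual coefficients of $\sigma$ will matter in Section \ref{sec:example}. The following lemma determines the cubic ones, up to one overall sign, from the isomorphism types of homology groups alone.

\begin{lemma}\label{lem:cubic}
Let $t_1,\dots,t_b$ be a basis of $H=H^1(Y)$, and let $e_1,\dots,e_b$ be the dual basis. If $\tCF^\infty(Y)\simeq\sK(\sigma)$, then the cubic form $\sigma_{(3)}=\sum_{|I|=3}\sigma_Ie_I$ equals $\pm\Omega$, where $\Omega$ is the triple cup product of $Y$.
\end{lemma}

\begin{proof}
Put $G_0=\Z^8$, and $G_d=\Z^6\oplus\Z/d\Z$ for $d>0$. Let $\Gamma\subset H$ be a direct summand of rank three. Filter $\sK(\sigma)\otimes_{\Z[H]}\Z[H/\Gamma]$ by exterior degree. Apart from powers of $U$, the $E_2$ page is
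\[
H^*(H;\Z[H/\Gamma])\cong H^{*-(b-3)}(\Gamma;\Z).
\]
Multiplication by $e_i$ acts here as cup product with $e_i|_\Gamma$. This page occupies four consecutive degrees, so the only remaining differential is $d_3$, which is multiplication by $\sigma_{(3)}|_\Gamma$. The sum of two consecutive homology groups is therefore $G_d$, where $d=|\sigma_{(3)}(\Gamma)|$ is the absolute value of the form on a basis of $\Gamma$. Thus $d$ depends only on $Y$ and $\Gamma$, and we may compute it in any model.

Choose a basis of $H$ whose first three elements span $\Gamma$. Surgery on knots representing the dual basis of $H_1(Y)$ gives a homology sphere. This presents $Y$ as zero surgery on a link as in Proposition \ref{prop:model}(a). That proposition shows that $d=|\sigma^3_{123}|$. Hence the sum of two consecutive groups of $\HF^\infty(Y^3;\Z)$ is $G_d$.

On the other hand, $\HF^\infty$ is isomorphic over $\Z$ to the monopole group $\overline{\mathit{HM}}$ \cite{KLT}. When $b_1=3$, the latter is computed from the homology of the three-torus by a single differential, given by the triple cup product \cite[Section 35]{KM}. The cup products of $Y^3$ and of $Y$ agree on $\Gamma$, as both are the triple linking number of the first three components. So $d=|\Omega(\Gamma)|$.

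Any three elements of $H$ lie in a summand of rank three. It follows that the polynomial $(\sigma_{(3)}-\Omega)(\sigma_{(3)}+\Omega)$ vanishes on $H\times H\times H$. One of its two factors is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Set every $t_i=1$ in Proposition \ref{prop:model}(b), and tensor with $k$. Let $V=\HF^-(Y_n,\spin_0;k)$, and let $V'$ be the homology of the resulting model. There are $k[U]$-linear maps $V\to V'$ and $V'\to V$ whose composites both equal $U^c$, with $c$ independent of $n$ and $k$.

By Lemma \ref{lem:cubic}, in the basis $U^{-nm_I}e_I$ the differential of the model is congruent modulo $U^{5nm_1-2}$ to multiplication by $\pm U^{-1}\Omega_\rho$, where $\rho=U^n$. Congruent matrices have the same elementary divisors below the modulus. So the summands $k[U]/U^\ell$ of $V'$ with $\ell<5nm_1-2$ correspond to the elementary divisors $\rho^r$ of $\Omega_\rho$ with $r<5m_1$, by the rule $\ell=rn-1$.

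Let $\nu_V(\ell)$ be the minimal number of generators of $U^\ell V$. It counts the free summands together with the finite cyclic summands of length greater than $\ell$. The module $U^{\ell+c}V$ is a subquotient of $U^\ell V'$, and the same holds with $V$ and $V'$ exchanged. Hence
\[
\nu_{V'}(\ell+c)\le\nu_V(\ell)\le\nu_{V'}(\ell-c).
\]
For large $n$, no summand of $V'$ has length within $c$ of $\lfloor(r\pm\frac12)n\rfloor$. So $\nu_V=\nu_{V'}$ at these two values, and subtracting gives the theorem.
\end{proof}

\section{A pair of mutants}\label{sec:example}

\subsection{The cup products}
Return to the manifolds $Y_n^\pm$ of the introduction. Place the torus knot for $\theta$ on the first copy of the seven-component link. Let $M_0$ and $M_1$ be the exteriors of $\theta$ and $\theta'$ in the zero surgeries on the other six components of each copy. As in the proof of Theorem \ref{thm:two}, both $Y_n^+$ and $Y_n^-$ are unions $M_0\cup M_1$, and they are mutants.

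A triple linking number of $L^\pm$ vanishes if it involves both a primed and an unprimed component other than $\theta$, since these have disjoint Seifert surfaces. Up to an overall sign, the cup products are therefore
\[
\Omega^\pm=\bx+\by+\bx'+\by'+\theta(\omega\pm\omega').
\]
Exchanging $x_i'$ with $y_i'$ carries one form to the other, but it does not preserve the weights. With $\pi=\rho^3$, the weighted forms are
\begin{equation}\label{eq:weighted}
\Omega^\pm_\rho=\rho^{111}\big(\pi^3\bx+\pi^4\by+\pi^6\bx'+\pi^7\by'+\theta(\omega\pm\pi^2\omega')\big).
\end{equation}

Assume from now on that $k$ does not have characteristic two, and put $\sO=k[[\pi]]$. We consider $\Z/2\Z$-graded complexes over $\sO[\omega]$ that are free over $\sO$. For two such complexes and $\kappa\in\sO$, define
\[
\sP_\kappa(C,C')=\Cone\big(\omega\otimes1-\kappa\,(1\otimes\omega)\colon C\otimes_\sO C'\to C\otimes_\sO C'\big).
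\]
Call $C$ \emph{symmetric} if it has an $\sO$-linear chain automorphism that anticommutes with $\omega$. If either $C$ or $C'$ is symmetric, then $\sP_\kappa(C,C')\cong\sP_{-\kappa}(C,C')$.

Let $E(\alpha,\beta)$ be the exterior algebra over $\sO$ on the $x_i$ and $y_i$. Its differential is multiplication by $\alpha\bx+\beta\by$, and $\omega$ acts by multiplication. The expression in parentheses in \eqref{eq:weighted} is then the differential of
\begin{equation}\label{eq:total}
\sP_\kappa\big(E(\pi^3,\pi^4),E(\pi^6,\pi^7)\big),\qquad\kappa=\mp\pi^2 .
\end{equation}

\subsection{Isolating the asymmetry}
Let $Q(\alpha,\beta)$ be the complex with odd basis elements $a_0,a_1,a_2$ and even basis elements $b_0,b_1$, in which
\[
\partial a_0=\beta b_1,\qquad\partial b_0=\alpha a_2,
\]
and the other basis elements are cycles. The element $\omega$ raises subscripts by one, and kills $a_2$ and $b_1$. Changing the sign of $\omega$ turns $Q(\alpha,\beta)$ into a complex isomorphic to $Q(-\alpha,\beta)$.

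\begin{lemma}\label{lem:split}
If $\alpha\ne0$ divides $\beta$, then $E(\alpha,\beta)$ is the direct sum of a symmetric complex, three copies of $Q(\alpha/2,\beta)$, and three copies of $Q(-\beta/2,\alpha)$.
\end{lemma}

\begin{proof}
Grade $E(\alpha,\beta)$ by $\Z^3/\langle(1,1,1)\rangle$, giving $x_i$ and $y_i$ the degrees $\varepsilon_i$ and $-\varepsilon_i$, where $\varepsilon_i$ is the $i$th basis vector. Both $\partial$ and $\omega$ preserve this grading. Put $u_i=x_iy_i$.

The summand of degree $\varepsilon_1$ has basis
\[
a_i=\omega^ix_1\quad(i=0,1,2),\qquad b_i=-\omega^iy_2y_3\quad(i=0,1),\qquad x_1(u_2-u_3).
\]
The last element is killed by $\partial$ and by $\omega$, so it spans a symmetric summand. Since $b_1=-x_1\by$ and $a_2=-2\bx y_2y_3$, the other five span $Q(\alpha/2,\beta)$. Cyclic permutation of the indices treats $\varepsilon_2$ and $\varepsilon_3$. Exchanging $x_i$ with $y_i$ exchanges $\alpha$ with $\beta$ and negates $\omega$. This gives a copy of $Q(-\beta/2,\alpha)$ in each degree $-\varepsilon_i$.

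The summand of degree zero has a basis consisting of the products $u_I$ and the two elements $\bx+(\beta/\alpha)\by$ and $\by$. The last two are killed by $\omega$. The only nonzero differentials are
\[
\partial1=\alpha\big(\bx+(\beta/\alpha)\by\big),\qquad\partial\by=\alpha\,\bx\by=\pm\alpha\,u_1u_2u_3 .
\]
A symmetry is given by multiplying $u_I$ by $(-1)^{|I|}$, fixing $\bx+(\beta/\alpha)\by$, and negating $\by$.

Each remaining monomial contains both some $x_i$ and some $y_j$, so it is killed by $\partial$. On the span of these monomials, a symmetry is given by multiplying exterior degree $d$ by $(-1)^{\lfloor d/2\rfloor}$.
\end{proof}

\subsection{Pairing}
Write $\ord$ for the $\pi$-adic valuation.

\begin{lemma}\label{lem:pair}
Suppose $\{\ord\alpha,\ord\beta\}=\{3,4\}$, $\{\ord\alpha',\ord\beta'\}=\{6,7\}$, and $\kappa=\pm\pi^2$. Suppose also that $\Delta=\alpha\beta\kappa^3+\alpha'\beta'$ is either zero or of valuation $13$. Then the number of summands $\sO/\pi^9$ in the homology of $\sP_\kappa(Q(\alpha,\beta),Q(\alpha',\beta'))$ is $n_0+n_1$, where
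\begin{itemize}
\item $n_0$ does not depend on the sign of $\kappa$;
\item $n_1=1$ if $\Delta=0$ and $(\ord\alpha,\ord\alpha')$ is $(3,7)$ or $(4,6)$, and $n_1=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the free $\sO[\omega]$-complex on odd generators $p,q$ and even generators $r,s$, with
\begin{align*}
\partial p&=\beta(\omega r-\alpha s),&\partial r&=\alpha\omega(\omega p-\beta q),\\
\partial q&=\omega(\omega r-\alpha s),&\partial s&=\omega^2(\omega p-\beta q).
\end{align*}
Sending $p\mapsto a_0$, $r\mapsto b_0$, and $q,s\mapsto0$ defines a surjective chain map $F\to Q(\alpha,\beta)$. Its kernel has basis $q,s,\partial q,\partial s$, and so is contractible. The cone in question is therefore quasi-isomorphic to
\[
F\otimes_{\sO[\omega]}Q(\alpha',\beta'),
\]
where $\omega$ acts on the second factor as $\kappa\omega$.

This complex has rank $20$ over $\sO$. Its differential is a direct sum of five blocks. The first is the single row
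\[
\partial(pa_0)=\beta\kappa\,ra_1-\alpha\beta\,sa_0-\beta'\,pb_1 .
\]
The second is the single column
\[
\partial(pa_2)=-\alpha\beta\,sa_2,\qquad\partial(qa_1)=-\alpha\kappa\,sa_2,\qquad\partial(sb_0)=\alpha'\,sa_2 .
\]
The other three are as follows, with rows giving the boundaries of the elements listed at the left:
\[
\begin{array}{c|ccc}
&ra_2&sa_1&qb_1\\ \hline
pa_1&\beta\kappa&-\alpha\beta&0\\
qa_0&\kappa^2&-\alpha\kappa&-\beta'\\
rb_0&\alpha'&0&-\alpha\beta\kappa
\end{array}
\qquad\qquad
\begin{array}{c|cc}
&sb_1&qa_2\\ \hline
qb_0&-\alpha\kappa&-\alpha'\\
sa_0&\beta'&-\beta\kappa^2\\
pb_1&-\alpha\beta&0\\
ra_1&0&-\alpha\beta\kappa
\end{array}
\]
\[
\begin{array}{c|cccc}
&rb_1&pa_2&sb_0&qa_1\\ \hline
pb_0&\beta\kappa&-\alpha'&-\alpha\beta&0\\
ra_0&\beta'&\alpha\kappa^2&0&-\alpha\beta\kappa
\end{array}
\]
The seven basis elements whose boundaries are not listed are cycles.

The elementary divisors of the first two blocks do not depend on the sign of $\kappa$. The $3\times3$ block has determinant $\alpha\beta\alpha'\beta'$. Its nonzero minors are monomials, except for $\alpha'\beta'-\alpha\beta\kappa^3$, which has valuation at least $13$. Among its $2\times2$ minors are $\pm\beta\kappa\beta'$ and $\alpha\kappa\alpha'$. Their valuations add up to $24$, so one of them has valuation at most $12$. Thus the ideals of minors of this block do not depend on the sign of $\kappa$ either. These three blocks account for $n_0$.

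In the $2\times4$ block, the least valuation of an entry is $\ord\beta+2$. Up to sign, the $2\times2$ minors are $\Delta$ and the products of $\alpha\beta$ with
\[
\beta',\qquad\alpha'\kappa,\qquad\alpha\kappa^2,\qquad\beta\kappa^2,\qquad\alpha\beta\kappa .
\]
Their least valuation is $13$ if $\Delta\ne0$, and $7+\ord\beta'$ if $\Delta=0$. The exponents of the two elementary divisors are therefore
\[
(\ord\beta+2,\ 11-\ord\beta)\ \text{ if }\Delta\neq0,\qquad(\ord\beta+2,\ 5+\ord\beta'-\ord\beta)\ \text{ if }\Delta=0 .
\]
So the exponent $9$ occurs exactly when $\Delta=0$, $\ord\beta=3$, and $\ord\beta'=7$.

Up to transposition and the signs of two rows, the $4\times2$ block is obtained from the $2\times4$ block by exchanging $\alpha\leftrightarrow\beta$ and $\alpha'\leftrightarrow\beta'$. It contributes the exponent $9$ exactly when $\Delta=0$, $\ord\alpha=3$, and $\ord\alpha'=7$. These two blocks account for $n_1$.
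\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Apply Lemma \ref{lem:split} to both factors of \eqref{eq:total}. Pairings that involve a symmetric summand do not depend on the sign of $\kappa$. What remains is nine copies of each pairing of
\[
Q(\pi^3/2,\pi^4)\ \text{ or }\ Q(-\pi^4/2,\pi^3)\qquad\text{with}\qquad Q(\pi^6/2,\pi^7)\ \text{ or }\ Q(-\pi^7/2,\pi^6).
\]
Lemma \ref{lem:pair} applies to all four. The term $n_1$ can be nonzero only when the first complex on one side is paired with the second on the other. For these $18$ pairings,
\[
\Delta=\pm\tfrac12(\pi^7\kappa^3-\pi^{13}),
\]
which vanishes for $\kappa=\pi^2$ but not for $\kappa=-\pi^2$.

By \eqref{eq:weighted}, the elementary divisor $\rho^{111}\pi^9=\rho^{138}$ therefore occurs $18$ more times for $\Omega^-_\rho$ than for $\Omega^+_\rho$. The weights satisfy $44<3\cdot30$, and $138<5\cdot30$. So Theorem \ref{thm:torsion} applies with $r=138$.
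\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In characteristic two, (ii) and (iii) follow from Theorem \ref{thm:two} by extension of scalars, since $\bCF^-$ determines $\mathit{CF}^+$.

In any other characteristic, consider $Y_n^\pm$ for large $n$. The structure $\spin_0$ is the only one in which $\HF^+$ is infinite dimensional, or in which $\bHF^-$ has a free summand; nonvanishing of $\HF^\infty$ follows from \cite[Section 35]{KM} and \cite{KLT}. So a bijection as in (ii) or (iii) must match the two torsion structures. In $\spin_0$, the modules $\HF^+$, $\HF^-$, and $\bHF^-$ have the same finite cyclic summands, and these differ for $Y_n^+$ and $Y_n^-$ by Theorem \ref{thm:example}. Finally, an isomorphism over $\Z$ would induce one over $\Q$.
\end{proof}

\begin{remark}
The models indicate why the argument of Section \ref{sec:sym} cannot be carried out over $\Z$. Conjugation inverts the variables $t_i$, and this negates the cubic term of $\sK(\sigma)$. The substitution $U\mapsto-U$ restores that sign. The substitution is invisible in the graded homology of a single complex, but mutation applies it to only one of the two factors of a pairing.
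\end{remark}

Our examples differ in the lengths of their torsion summands, which $\HFhat$ does not measure, and they have large first Betti number. This leaves two cases open.

\begin{question}\label{q}
Let $k$ be a field of characteristic other than two. Is $\dim\HFhat(Y;k)$ invariant under genus one mutation? Is $\HF^+(Y;k)$ invariant when $Y$ is a rational homology sphere?
\end{question}

\begin{thebibliography}{99}

\bibitem{Clarkson} C.~Clarkson, \emph{Three-manifold mutations detected by Heegaard Floer homology}, Algebr. Geom. Topol. 17 (2017), 1--16.

\bibitem{CGO} T.~Cochran, A.~Gerges, and K.~Orr, \emph{Dehn surgery equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001).

\bibitem{Fink} E.~Fink, \emph{On the twisted Floer homology of mapping tori of periodic diffeomorphisms}, arXiv:0910.2010.

\bibitem{HRW} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, arXiv:1810.10355.

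\bibitem{HL} M.~Hedden and A.~S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.

\bibitem{JM} S.~Jabuka and T.~Mark, \emph{Product formulae for Ozsv\'ath--Szab\'o four-manifold invariants}, Geom. Topol. 12 (2008).

\bibitem{KWZ} A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KLT} \c{C}.~Kutluhan, Y.-J. Lee, and C.~Taubes, \emph{HF = HM, I--V}, Geom. Topol. 24 (2020).

\bibitem{LR} A.~S. Levine and D.~Ruberman, \emph{Heegaard Floer invariants in codimension one}, arXiv:1610.03353.

\bibitem{Lidman} T.~Lidman, \emph{On the infinity flavor of Heegaard Floer homology and the integral cohomology ring}, Comment. Math. Helv. 88 (2013).

\bibitem{LME} F.~Lin and M.~Miller Eismeier, \emph{Monopoles, twisted integral homology, and Hirsch algebras}, Geom. Topol. 28 (2024).

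\bibitem{Mark} T.~Mark, \emph{Triple products and cohomological invariants for closed 3-manifolds}, Michigan Math. J. 56 (2008).

\bibitem{OSabs} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSprop} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

\bibitem{OSknot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OSlens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{OSint} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem{OSrat} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

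\bibitem{Ruberman} D.~Ruberman, \emph{Mutation and gauge theory I: Yang--Mills invariants}, Comment. Math. Helv. 74 (1999).

\bibitem{Turaev} V.~Turaev, \emph{Milnor invariants and Massey products}, J. Soviet Math. 12 (1979).

\bibitem{Zgraph} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem{Zlink} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, arXiv:1610.05207.

\bibitem{Zsum} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, arXiv:1705.01117.

\bibitem{Zbordered} I.~Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\bibitem{Zgeneral} I.~Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\end{thebibliography}

\end{document}
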